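\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hg}{\widehat{\g}}
\newcommand{\hn}{\widehat{\n}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rationality at admissible levels]{A direct proof of the rationality of affine vertex operator algebras at admissible levels}
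\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_k(\g)$ be the simple affine vertex algebra at an admissible level $k$. Lin proved that its weak modules with a locally nilpotent action of $\hn_+$ are completely reducible, and that $V_k(\g)$ is therefore rational for a family of Virasoro elements. We derive both statements from the Kac--Kazhdan theorem and the Frenkel--Zhu bimodule. The proof uses neither semi-infinite cohomology, nor the case $\g=sl_2$, nor Arakawa's rationality theorem for the category $\mathcal O$.
\end{abstract}
\maketitle

\section{Introduction}

At a positive integer level, the simple affine vertex operator algebra $V_k(\g)$ is rational because of one explicit relation: a power of the field of the highest root vanishes \cite{FZ}. At the other admissible levels of Kac and Wakimoto \cite{KW} the defining relation is much more complicated, and $V_k(\g)$ is not rational for its canonical Virasoro element. It becomes rational when that element is shifted by the derivative of a suitable Cartan current. Such shifts also underlie the study of modular invariance in \cite{AE}.

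For $\g=sl_2$ this rationality is due to Dong, Li and Mason \cite{DLM}. For general $\g$, Arakawa \cite{A2} proved the conjecture of Adamovi\'c and Milas \cite{AM} that the $V_k(\g)$-modules in the category $\mathcal O$ are completely reducible. Lin \cite[Theorems 3.9 and 3.10]{Lin} then showed that the larger category $\mathcal C_{\g,k}$, of weak modules on which $\hn_+$ acts locally nilpotently, is semisimple, and deduced rationality for the shifted Virasoro elements $\omega_\sigma$. His proof has several layers. It finds highest weight vectors by semi-infinite cohomology \cite{AFR} and the $sl_2$ theory of \cite{DLM}, and then applies \cite[Proposition 4.7]{A2}. That proposition rests on Arakawa's classification of highest weight modules, which is reduced to $sl_2$ by the semi-infinite restriction functors of \cite{A1}. The absence of self-extensions of admissible modules is a further theorem, due to Gorelik and Kac \cite{GK}.

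We prove Lin's two theorems, for all $\g$ and all admissible $k$, without any of these results (see Theorems \ref{semisimple} and \ref{rational}). Beyond textbook material, we quote only the Kac--Kazhdan theorem, the basic properties of Zhu's algebras and bimodules, and the construction of twisted localization. No singular vector is computed. The applications to superalgebras and $W$-algebras in \cite{Lin} are not revisited.

The idea is to study the $\hn_-$-coinvariants of $L(\lambda)\otimes E$, where $E$ is a finite dimensional irreducible $\g$-module. If $L(\lambda)$ is a $V_k(\g)$-module and the coinvariants are nonzero, then $E$ is a module of Zhu's algebra. This bounds the highest weight of $E$, and with it the distance over which $\lambda$ can be translated. A weight on or beyond a wall of its dominant region could be translated too far, so $\lambda$ is regular dominant. Complete reducibility then follows from the Sugawara formula and a first cohomology group.

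The tools have earlier sources. Affine translation functors of this kind were studied by Frenkel and Malikov \cite{FM}, following Finkelberg, and the estimate in Lemma \ref{nonvanishing} is Jantzen's \cite{Ja}. Lemma \ref{wall} uses the Enright functor in the form of twisted localization \cite{De,M}. Moving an integral root to a simple root by non-integral reflections is familiar from \cite{MFF,A2,GS}, and the effect on evaluation modules is that of the dynamical Weyl group \cite{EV}. The ideal in Proposition \ref{cartan} defines Joseph's characteristic variety, as in \cite{A2}, and the proposition reproves the case of \cite[Theorem 0.1]{GK} that we need. What is new, as far as we know, is the use of translation to prove dominance.

Section 2 fixes notation and collects facts about Verma modules and bimodules. Section 3 shows that highest weights of $V_k(\g)$-modules are regular dominant. Section 4 deduces semisimplicity and rationality.

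\section{Preliminaries}

\subsection{Basics}\label{basics}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite dimensional simple complex Lie algebra with roots $\Delta$, simple roots $\alpha_1,\dots,\alpha_l$, fundamental weights $\Lambda_1,\dots,\Lambda_l$, weight lattice $P$, Weyl group $W$, Weyl vector $\rho$, dual Coxeter number $h^\vee$ and lacing number $r^\vee$. Long roots have square length $2$, and $\h^*_\R$ is the real span of $P$. Let $\hg=\g[t,t^{-1}]\oplus\C K$, write $x(m)=x\otimes t^m$, and put $\hn_\pm=\n_\pm\oplus t^{\pm1}\g[t^{\pm1}]$. The Chevalley generators of $\hg$ are $e_i,f_i,h_i$ and its simple roots are $\alpha_i$, $0\le i\le l$. A vector is \emph{singular} if $\hn_+$ kills it. A \emph{weight} always means a weight of $\h$.

Let $\kappa=k+h^\vee=p/q$ with coprime positive integers $p,q$. Let $\vartheta$ be the highest root if $(q,r^\vee)=1$, and the highest short root otherwise. The level $k$ is \emph{admissible} if $p\ge h^\vee$ in the first case and $p$ is at least the Coxeter number in the second. In both cases this says that
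\begin{equation}\label{adm}
n:=p-\langle\rho,\vartheta^\vee\rangle\ge1,
\end{equation}
which we assume throughout.

Write $V=V_k(\g)=V^k(\g)/N$, where $N$ is the maximal ideal of the universal affine vertex algebra. Let $\omega$ be the Sugawara element and $L_0=\omega_{(1)}$. Weak $V^k(\g)$-modules are the smooth $\hg$-modules of level $k$. For such a module $M$, the vectors $a_{(m)}u$ with $a\in N$, $u\in M$ span a submodule $NM$, and $M$ is a weak $V$-module exactly when $NM=0$. The category $\mathcal C_{\g,k}$ consists of the weak $V$-modules in which every vector is killed by all sufficiently long products of elements of $\hn_+$.

Let $h\in\h$ and $\sigma\in\Q$ be such that
\begin{equation}\label{shift}
\alpha(h)\in\Q\quad\text{and}\quad -1<\tfrac\sigma2\alpha(h)<0\qquad\text{for all positive roots }\alpha .
\end{equation}
Then $\omega_\sigma=\omega-\frac\sigma2h(-2)\vac$ is a Virasoro element of $V$ with grading operator $L_0+\frac\sigma2h(0)$ (cf.\ \cite{AE}). A weak $V$-module $M$ is \emph{$\omega_\sigma$-admissible} if it is graded, $M=\bigoplus_{r\in\R_{\ge0}}M(r)$, so that $a_{(m)}$ has degree $s-m-1$ whenever $a$ has $\omega_\sigma$-conformal weight $s$. In particular,
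\begin{equation}\label{degree}
\deg x(m)=\tfrac\sigma2\alpha(h)-m\qquad(x\in\g_\alpha,\ \alpha\in\Delta\cup\{0\}).
\end{equation}
We call $V$ \emph{$\omega_\sigma$-rational} if all such modules are direct sums of irreducible ones.

\subsection{Integral roots}\label{roots}
For $\alpha\in\Delta$ write $2\kappa/(\alpha|\alpha)=p_\alpha/q_\alpha$ in lowest terms. Then $q_\alpha$ divides $q$, $p_\alpha$ is prime to $q$, and $p_\vartheta=p$. Let $\mathcal H$ be the arrangement of hyperplanes $\langle\xi,\alpha^\vee\rangle\in p_\alpha\Z$ in $\h^*_\R$. These are the hyperplanes $(\xi|\alpha)\in p\Z$ if $(q,r^\vee)=1$, and $\langle\xi,\alpha^\vee\rangle\in p\Z$ otherwise. So $\mathcal H$ is the arrangement of an affine Weyl group, with fundamental alcove
\[
C_0=\{\xi\mid \langle\xi,\alpha_j^\vee\rangle>0\ (1\le j\le l),\ \langle\xi,\vartheta^\vee\rangle<p\}.
\]

A real root $\beta=\alpha+m\delta$ of $\hg$, with \emph{finite part} $\alpha$, defines an affine function and a reflection on $\h^*$:
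\[
\beta[\xi]=\langle\xi+\rho,\alpha^\vee\rangle+mp_\alpha/q_\alpha,\qquad s_\beta\cdot\xi=\xi-\beta[\xi]\,\alpha .
\]
The quantity $(\beta|\beta)\beta[\xi]$ is linear in $\beta$. With $s_i=s_{\alpha_i}$ we have $(s_i\beta)[s_i\cdot\xi]=\beta[\xi]$. On a vector of level $k$ and weight $\xi$, the element $h_i$ acts by $\alpha_i[\xi]-1$.

Let $R(\lambda)$ be the set of positive real roots $\beta$ with $\beta[\lambda]\in\Z$. It depends only on $\lambda+P$, and $\beta[\mu]=\beta[\re\mu]$ for $\beta\in R(\lambda)$ and $\mu\in\lambda+P$. The region
\[
D(\lambda)=\{\xi\in\h^*_\R\mid\beta[\xi]>0\text{ for all }\beta\in R(\lambda)\}
\]
contains $(\varepsilon-1)\rho$ for small $\varepsilon>0$, so it is a chamber of a locally finite arrangement. Let $\Pi(\lambda)\subset R(\lambda)$ be the set of roots that define its walls. Thus $\beta\in\Pi(\lambda)$ if and only if there is a point $\xi\in\h_\R^*$ with
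\begin{equation}\label{face}
\beta[\xi]=0,\qquad\beta'[\xi]>0\quad\text{for all other }\beta'\in R(\lambda).
\end{equation}
We call $\lambda$ \emph{regular dominant} if $\re\lambda\in D(\lambda)$, or equivalently if $\beta[\lambda]>0$ for all $\beta\in\Pi(\lambda)$.

For example, $R(0)$ consists of the positive roots $\alpha+m\delta$ with $q_\alpha\mid m$, and $D(0)=C_0-\rho$. Hence
\begin{equation}\label{beta0}
\beta_0:=-\vartheta+q_\vartheta\delta\in\Pi(0),\qquad\beta_0[\xi]=n-\langle\xi,\vartheta^\vee\rangle .
\end{equation}

\subsection{Verma modules}
Let $M(\lambda)$ be the Verma module of $\hg$ of level $k$ with generator $v_\lambda$ of weight $\lambda\in\h^*$. Let $J(\lambda)$ be its maximal submodule and $L(\lambda)=M(\lambda)/J(\lambda)$. Vectors in $U(\hn_-)_{-\gamma}v_\lambda$ are said to have \emph{depth} $\gamma$. Submodules are graded by depth, since they are stable under $\h$ and $L_0$. As $\kappa\ne0$, the Kac--Kazhdan theorem reads as follows.

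\begin{theorem}[{\cite[Theorem 2 and Proposition 4.1]{KK}}]\label{KK}
{\rm(1)} If $J(\lambda)$ has a subquotient $L(\mu)$ generated in depth $\gamma$, then there are $r\ge1$, roots $\beta_1,\dots,\beta_r\in R(\lambda)$ and weights $\lambda=\lambda_0,\dots,\lambda_r=\mu$ with
\[
\lambda_j=s_{\beta_j}\cdot\lambda_{j-1},\qquad c_j:=\beta_j[\lambda_{j-1}]>0,\qquad\gamma=\textstyle\sum_jc_j\beta_j .
\]
In particular $\beta_r[\mu]<0$, so $\mu$ is not regular dominant.

{\rm(2)} If $\beta\in R(\lambda)$ and $c=\beta[\lambda]>0$, then $J(\lambda)$ contains a nonzero singular vector $u_\beta$ of depth $c\beta$.
\end{theorem}

Set $H(\lambda)=J(\lambda)/\hn_-J(\lambda)$.

\begin{lemma}\label{generators}
{\rm(1)} If $\mu$ is a weight of $H(\lambda)$, then $L(\mu)$ is a subquotient of $J(\lambda)$.

{\rm(2)} If $\beta\in\Pi(\lambda)$ and $\beta[\lambda]>0$, then $u_\beta\notin\hn_-J(\lambda)$.
\end{lemma}

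\begin{proof}
Fix a depth $\gamma$. The vectors of $J(\lambda)$ of depth $<\gamma$ span a finite dimensional space stable under $\h+\hn_+$. So the submodule $J'$ they generate has a finite filtration by highest weight modules generated in depths $<\gamma$, and $J'$ agrees with $\hn_-J(\lambda)$ in depth $\gamma$. Vectors of depth $\gamma$ are singular in $J(\lambda)/J'$, which gives (1).

For (2), take $\gamma=c\beta$ and suppose that $u_\beta\in J'$. Then $u_\beta$ gives a nonzero singular vector in one layer of the filtration, say of highest weight $\lambda'$. Apply Theorem \ref{KK}(1) to $L(\lambda')$ in $J(\lambda)$ and to $L(s_\beta\cdot\lambda)$ in $J(\lambda')$. Together they give a chain with $r\ge2$ and $c\beta=\sum c_j\beta_j$. Evaluation at the point \eqref{face} shows that every $\beta_j$ equals $\beta$. Then $c_2=\beta[s_\beta\cdot\lambda]=-c<0$, a contradiction.
\end{proof}

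\subsection{Zhu's algebras and bimodules}\label{zhu}
Let $\Sigma$ be the set of $\lambda\in\h^*$ for which $L(\lambda)$ is a weak $V$-module, and let $L_\g(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$. We recall the following from \cite{Z,FZ}; see also \cite{Li}. Zhu's algebra of $(V,\omega)$ is $A(V)=U(\g)/I$ for an ideal $I$, and $\lambda\in\Sigma$ if and only if $IL_\g(\lambda)=0$. For a weak $V$-module $M$, let $O(M)$ be the span of the vectors
\begin{equation}\label{O}
\Res_z\frac{(1+z)^{\wt a+s}}{z^{2+r}}Y(a,z)u\qquad(a\in V\text{ homogeneous},\ u\in M,\ r\ge s\ge0).
\end{equation}
Then $A(M)=M/O(M)$ is an $A(V)$-bimodule \cite[\S1.5]{FZ}, on which $x\in\g$ acts from the left by $x(0)+x(-1)$ and from the right by $x(-1)$. For $M=V$ it is the regular bimodule.

We regard a finite dimensional $\g$-module $E$ as a $\hg$-module of level $0$ on which $x(m)$ acts by $(-1)^mx$. The next lemma is a standard comparison of coinvariants (cf.\ \cite[\S3.2]{FZ}), and we include its proof.

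\begin{lemma}\label{bimodule}
For a weak $V$-module $M$ there is an isomorphism of $\g$-modules
\[
A(M)\otimes_{U(\g)}E\cong(M\otimes E)\big/t^{-1}\g[t^{-1}](M\otimes E).
\]
\end{lemma}

\begin{proof}
Let $\kk$ be the ideal of $\g[t^{-1}]$ spanned by the elements $x(-r-2)+x(-r-1)$, $r\ge0$. Taking $a=x(-1)\vac$ in \eqref{O} gives $\kk M\subset O(M)$. We show by induction on $\wt a$ that all vectors \eqref{O} lie in $\kk M$. For $a=\vac$ they vanish. For $a=x(-j)b$ with $j\ge1$, put $g(z)=(1+z)^{\wt a+s-1}z^{-2-r}$. The Jacobi identity gives
\begin{multline*}
\Res_zg(z)\big((1+z)Y(a,z)+Y(x(1-j)b,z)\big)u\\
=\Res_y\Res_z(1+y)g(z)\big((y-z)^{-j}x(y)Y(b,z)-(-z+y)^{-j}Y(b,z)x(y)\big)u,
\end{multline*}
where $x(y)=\sum_mx(m)y^{-m-1}$. The term with $x(1-j)b$ and the terms with $Y(b,z)x(y)$ lie in $\kk M$ by induction. Each remaining term on the right begins with an element of $\kk$, except for $(x(-1)+x(0))\Res_zg(z)Y(b,z)u$ when $j=1$. This also lies in $\kk M$, by induction and because $\kk$ is an ideal. Hence $O(M)=\kk M$.

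Now $\kk$ kills $E$, and $t^{-1}\g[t^{-1}]=\kk\oplus\g(-1)$. The relations defining the tensor product over $U(\g)$ say that $\g(-1)$ acts by zero on $A(M)\otimes E$. This identifies the two spaces. The actions of $\g$ agree because $x(0)+x(-1)$ kills $E$.
\end{proof}

\section{Highest weight modules at admissible levels}

For $\lambda\in\h^*$ and a finite dimensional $\g$-module $E$, consider the $\h$-module
\[
F_E(\lambda)=(L(\lambda)\otimes E)\big/\hn_-(L(\lambda)\otimes E).
\]
Its weights lie in $\lambda+P$. In this section we use it to show that the elements of $\Sigma$ are regular dominant.

\subsection{Weights of coinvariants}
We say that $\mu\in\lambda+P$ is \emph{accessible from} $\lambda$ if $\beta[\mu]\ge0$ for all $\beta\in R(\lambda)$, with strict inequality whenever $\beta[\lambda]>0$. A regular dominant $\mu$ is accessible from every point of $\mu+P$.

\begin{lemma}\label{nonvanishing}
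Let $\mu$ be accessible from $\lambda$, and let $E$ be irreducible with extremal weight $\mu-\lambda$. Then $\mu$ is a weight of $F_E(\lambda)$.
\end{lemma}

\begin{proof}
The $\hn_-$-coinvariants of $M(\lambda)\otimes E$ are $\C v_\lambda\otimes E$, and $\mu$ is one of their weights. By right exactness it suffices to show that $\mu$ is not a weight of the coinvariants of $J(\lambda)\otimes E$. Lifts of a homogeneous basis of $H(\lambda)$ generate $J(\lambda)$ over $U(\hn_-)$. So we must show that $\mu-\lambda'$ is not a weight of $E$ when $\lambda'$ is a weight of $H(\lambda)$.

By Lemma \ref{generators}(1) there is a chain $\lambda=\lambda_0,\dots,\lambda_r=\lambda'$ as in Theorem \ref{KK}(1). Along it,
\[
|\mu-\lambda_j|^2-|\mu-\lambda_{j-1}|^2=c_j(\beta_j|\beta_j)\,\beta_j[\mu].
\]
By accessibility these numbers are nonnegative and the first is positive. Thus $\mu-\lambda'$ is longer than an extremal weight of $E$.
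\end{proof}

\begin{lemma}\label{wall}
Let $\beta\in\Pi(\lambda)$ and $\beta[\lambda]>0$. Then $\beta[\mu]>0$ for every weight $\mu$ of $F_E(\lambda)$.
\end{lemma}

\begin{proof}
We use induction on the height of $\beta$. If $\beta=\alpha_i$, then $L(\lambda)\otimes E$ is a sum of finite dimensional modules over $\langle e_i,h_i,f_i\rangle$. So $h_i$ has nonnegative eigenvalues modulo the image of $f_i$, as required.

Otherwise choose $i$ with $(\beta|\alpha_i)>0$. Then $\beta$ is the sum of the positive root $s_i\beta$ and a positive multiple of $\alpha_i$. If $\alpha_i$ were in $R(\lambda)$, then so would be $s_i\beta$, contradicting \eqref{face}. Hence $a=\alpha_i[\lambda]\notin\Z$. It follows that $R(s_i\cdot\lambda)=s_iR(\lambda)$ and $s_i\beta\in\Pi(s_i\cdot\lambda)$. Since $(s_i\beta)[s_i\cdot\xi]=\beta[\xi]$, it remains to prove that \emph{$s_i\cdot\mu$ is a weight of $F_E(s_i\cdot\lambda)$}.

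Put $e=e_i$, $f=f_i$ and $\mathfrak l=\h+\C K+\C e+\C f$. Write $\hn_-=\C f\oplus\m$, where $\m$ is the sum of the other root spaces, so that $[\mathfrak l,\m]\subset\m$. For a module $X$ over $\hg$ or $\mathfrak l$, let $X_f$ be its Ore localization at $f$. Its twist by conjugation with $f^a$ \cite[Lemma 4.3]{M} is the space $f^aX_f=f^a\C[f,f^{-1}]\otimes_{\C[f]}X$, on which an element $y$ of the Lie algebra acts by
\begin{equation}\label{twist}
y\,f^bx=\sum_{j\ge0}\binom bjf^{b-j}\big((-\ad f)^jy\big)x\qquad(b\in a+\Z,\ x\in X).
\end{equation}
The functor $X\mapsto f^aX_f$ is exact, and $ef^bx=f^bex+bf^{b-1}(h_i-b+1)x$. We shall use the elementary fact that
\begin{itemize}
\item[$(*)$] a nonzero $h_i$-eigenvector with non-integral eigenvalue cannot be killed both by $e$ and by a power of $f$.
\end{itemize}

We have three isomorphisms.

(a) $f^a(X\otimes E)_f\cong f^aX_f\otimes E$, by $f^b(x\otimes v)\mapsto\sum_j\binom bjf^{b-j}x\otimes f^jv$. This map is bijective because $f$ is nilpotent on $E$. Its equivariance is a polynomial identity in $b$ which holds for all positive integers $b$.

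(b) $f^a(X/\m X)_f\cong f^aX_f/\m f^aX_f$. Indeed $\m f^aX_f=f^a(\m X)_f$, by \eqref{twist} and the inverse formula $f^byx=\sum_j\binom bj((\ad f)^jy)f^{b-j}x$.

(c) $f^aL(\lambda)_f\cong L(s_i\cdot\lambda)_f$. The left side is irreducible over $U(\hg)[f^{-1}]$. In it, $f^av_\lambda$ is nonzero by $(*)$ and singular of weight $s_i\cdot\lambda$. Let $L'$ be the $\hg$-module it generates. Every nonzero submodule $L''\subset L'$ satisfies $L''_f=f^aL(\lambda)_f$. So $f$ is locally nilpotent on the highest weight module $L'/L''$, which is therefore zero by $(*)$. Thus $L'\cong L(s_i\cdot\lambda)$, and (c) follows.

Let $Y$ and $Y'$ be the $\m$-coinvariants of $L(\lambda)\otimes E$ and $L(s_i\cdot\lambda)\otimes E$. By (c), and by (a) and (b) for the exponents $a$ and $0$, we have $f^aY_f\cong Y'_f$. The $\mathfrak l$-module $Y$ is a quotient of $\C[f]v_\lambda\otimes E$, and its $h_i$-eigenvalues are not integers. So it is a direct sum of irreducible Verma modules, and $F_E(\lambda)=Y/fY\cong\ker(e|_Y)$. The same holds for $Y'$.

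Take $0\ne v\in\ker(e|_Y)$ of weight $\mu$, and put $b=\alpha_i[\mu]$. Then $f^bv$ is a nonzero vector of $Y'_f$ of weight $s_i\cdot\mu$ that is killed by $e$. Its image in $Y'_f/Y'$ vanishes by $(*)$, so it lies in $\ker(e|_{Y'})\cong F_E(s_i\cdot\lambda)$.
\end{proof}

The two lemmas combine to give the estimate on which the proof rests.

\begin{proposition}\label{bound}
Let $\lambda\in\Sigma$, and let $\mu$ be accessible from $\lambda$. Then $\mu\in\Sigma$, and
\[
|\langle\mu-\lambda,w\vartheta^\vee\rangle|<n\qquad\text{for all }w\in W.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the dominant $W$-conjugate of $\mu-\lambda$. Put $E=L_\g(\nu)$ and $T=A(L(\lambda))\otimes_{U(\g)}E$. By Lemma \ref{bimodule}, $T$ is a quotient of $L_\g(\lambda)\otimes E$, and $T/\n_-T=F_E(\lambda)$. This has the weight $\mu$ by Lemma \ref{nonvanishing}, so $L_\g(\mu)$ is a subquotient of $T$.

The ideal $I$ kills $A(L(\lambda))$ on both sides. The left action gives $IL_\g(\mu)=0$, that is, $\mu\in\Sigma$. The right action gives $IE\ne E$, because $T\ne0$. Hence $IE=0$ and $A(V)\otimes_{U(\g)}E=E$. Lemma \ref{bimodule} for $M=V=L(0)$ now shows that $F_E(0)=E/\n_-E$, which has the weight $\nu$. By \eqref{adm} and \eqref{beta0}, Lemma \ref{wall} applies to $\beta_0\in\Pi(0)$ and yields $\langle\nu,\vartheta^\vee\rangle<n$. Finally $|\langle\mu-\lambda,w\vartheta^\vee\rangle|\le\langle\nu,\vartheta^\vee\rangle$, since $\nu$ and $\vartheta$ are dominant.
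\end{proof}

\subsection{Dominance}

\begin{theorem}\label{dominant}
Every $\lambda\in\Sigma$ is regular dominant, and the finite parts of the roots in $\Pi(\lambda)$ span $\h^*$.
\end{theorem}

\begin{proof}
Suppose that $\beta[\lambda]\le0$ for some $\beta\in\Pi(\lambda)$. We first find an alcove inside $D(\lambda)$. Choose an integer $d\equiv1\pmod q$ that is divisible by all $p_\alpha$, and put $o=d(\re\lambda+\rho)-\rho$. For $\beta'=\alpha+m\delta\in R(\lambda)$,
\[
\beta'[o]=d\,\beta'[\lambda]+(1-d)mp_\alpha/q_\alpha\in p_\alpha\Z .
\]
So the zero sets of the roots in $R(\lambda)$ belong to the arrangement $o+\mathcal H$. Hence $D(\lambda)$ contains an alcove $C$ of $o+\mathcal H$ having the zero set of $\beta$ as a wall.

Write $C=o'+wC_0$ with $w\in W$, and $\vartheta^\vee=\sum_ja_j\alpha_j^\vee$. Then $a_j\ge1$ and $\sum_ja_j=p-n$. The alcove $C$ is the set where the functions
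\[
x_j(\xi)=\langle\xi-o',w\alpha_j^\vee\rangle\quad(1\le j\le l),\qquad x_0=p-\textstyle\sum_{j\ge1}a_jx_j
\]
are positive, and $\beta[\,\cdot\,]=x_i$ for some $0\le i\le l$. We evaluate these functions on $\lambda+P$ by taking real parts. Adding the weights $w\Lambda_j$ changes $x_1,\dots,x_l$ by arbitrary integers. By Proposition \ref{bound}, $x_0$ changes by less than $n$ when we pass from a point of $\Sigma$ to a point accessible from it.

Suppose that $i=0$. Choose $\mu\in\lambda+P$ with $0<x_j(\mu)\le1$ for all $j\ge1$. Then $x_0(\mu)\ge n$, so $\re\mu\in C$ and $\mu$ is accessible from $\lambda$. But $x_0(\lambda)\le0$, a contradiction.

Suppose that $i\ge1$. Then $x_i$ is integral on $\lambda+P$. Choose $\mu\in\lambda+P$ with $x_i(\mu)=0$ and $0<x_j(\mu)\le1$ for the other $j\ge1$. Then $x_0(\mu)\ge n+a_i$. So $\re\mu$ lies in the interior of the face $x_i=0$ of $C$, where all roots of $R(\lambda)$ other than $\beta$ are positive. As $\beta[\lambda]\le0$, the weight $\mu$ is accessible from $\lambda$, and so $\mu\in\Sigma$. Now put
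\[
\mu'=\mu+m\,w\Lambda_i,\qquad m=\lceil n/a_i\rceil .
\]
Since $n\le ma_i<n+a_i$, we have $\re\mu'\in C$, so $\mu'$ is accessible from $\mu$. But $x_0(\mu)-x_0(\mu')=ma_i\ge n$, again a contradiction.

Thus $\lambda$ is regular dominant. If the finite parts of $\Pi(\lambda)$ did not span $\h^*$, some nonzero $\gamma\in P$ would be orthogonal to all of them. Then $\lambda+m\gamma$ would be regular dominant for every $m\in\Z$. This contradicts Proposition \ref{bound}, because $W\vartheta$ spans $\h^*$.
\end{proof}

\section{Rationality at admissible levels}

\subsection{Singular vectors}
For a weak $V$-module $M$, let $M^{\hn_+}$ be its space of singular vectors.

\begin{lemma}\label{irreducible}
A weak $V$-module generated by a nonzero singular vector of weight $\lambda$ is isomorphic to $L(\lambda)$, and $\lambda\in\Sigma$.
\end{lemma}

\begin{proof}
All its irreducible subquotients have highest weights in $\Sigma$, and these are regular dominant by Theorem \ref{dominant}. By Theorem \ref{KK}(1), none of them occurs in $J(\lambda)$.
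\end{proof}

\begin{proposition}\label{cartan}
The set $\Sigma$ is finite. For every weak $V$-module $M$, the action of $\h$ on $M^{\hn_+}$ is semisimple with weights in $\Sigma$.
\end{proposition}

\begin{proof}
Let $\mathbb M=U(\hn_-)\otimes S(\h)$ be the universal Verma module of level $k$, induced from $\hn_+\oplus\C K$. The submodule $N\mathbb M$ is graded by depth, and its part of depth $0$ is an ideal $\mathfrak a$ of $S(\h)$. A singular vector of $M$ defines a homomorphism $\mathbb M/N\mathbb M\to M$, so $\mathfrak a$ kills $M^{\hn_+}$. By Lemma \ref{irreducible} it suffices to show that $S(\h)/\mathfrak a$ is a finite product of copies of $\C$. This holds if all its Zariski tangent spaces vanish. So let
\[
\chi=\lambda+\epsilon\eta:S(\h)\to\C[\epsilon]/(\epsilon^2)\qquad(\lambda,\eta\in\h^*)
\]
be a homomorphism with $\chi(\mathfrak a)=0$. We must prove that $\eta=0$.

Put $\widetilde M=\mathbb M\otimes_{S(\h)}\C[\epsilon]/(\epsilon^2)$, $\widetilde J=N\widetilde M$ and $\widetilde L=\widetilde M/\widetilde J$. Both $\widetilde M/\epsilon\widetilde M$ and $\epsilon\widetilde M$ are copies of $M(\lambda)$. Since $\widetilde J$ vanishes in depth $0$, both $\widetilde L/\epsilon\widetilde L$ and $\epsilon\widetilde L$ are nonzero. By Lemma \ref{irreducible} they are irreducible, and $\lambda\in\Sigma$. Hence $\widetilde J$ maps onto $J(\lambda)$ with kernel $\epsilon J(\lambda)$.

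Let $\beta=\alpha+m\delta\in\Pi(\lambda)$. Then $c=\beta[\lambda]>0$ by Theorem \ref{dominant}. Lift $u_\beta$ to $u\in\widetilde J$ of depth $c\beta$, so that $\hn_+u\subset\epsilon J(\lambda)$. Let $\Omega\in S(\h)$ be the polynomial $\xi\mapsto(\xi|\xi+2\rho)$. By the Sugawara formula, $2\kappa L_0-\Omega$ is a sum of products $yy'$ with $y\in\hn_-$ and $y'\in\hn_+$. Therefore $(2\kappa L_0-\Omega)u\in\epsilon\,\hn_-J(\lambda)$. On the other hand,
\begin{align*}
(2\kappa L_0-\Omega)u&=\big(\Omega(\chi)+2\kappa cm-\Omega(\chi-c\alpha)\big)u\\
&=c(\alpha|\alpha)\big(\beta[\chi]-c\big)u=2c(\eta|\alpha)\,\epsilon u_\beta .
\end{align*}
Lemma \ref{generators}(2) forces $(\eta|\alpha)=0$. These roots $\alpha$ span $\h^*$ by Theorem \ref{dominant}, so $\eta=0$.
\end{proof}

\subsection{Semisimplicity and rationality}

\begin{theorem}\label{semisimple}
Let $\g$ be a finite dimensional simple Lie algebra and $k$ an admissible level. Then $\mathcal C_{\g,k}$ is semisimple, and every object $M$ is a direct sum of modules $L(\lambda)$ with $\lambda$ in the finite set $\Sigma$. More precisely, the members of any basis of $M^{\hn_+}$ consisting of weight vectors generate such a decomposition.
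\end{theorem}

\begin{proof}
Such a basis exists by Proposition \ref{cartan}. By Lemma \ref{irreducible} its members generate irreducible submodules. Their sum $M'$ is direct, because the kernel of the map from the external direct sum contains no nonzero singular vector.

Suppose that $M'\ne M$. Applying a longest possible product of elements of $\hn_+$ to a nonzero vector of $M/M'$, we obtain a nonzero singular vector. By Proposition \ref{cartan}, $(M/M')^{\hn_+}$ has a weight $\mu\in\Sigma$. Since $M'$ contains $M^{\hn_+}$, the connecting map
\[
(M/M')^{\hn_+}\longrightarrow H^1(\hn_+,M')
\]
is an injection of $\h$-modules. A $1$-cocycle of $\hn_+$ is determined by its values on $e_0,\dots,e_l$. So $H^1(\hn_+,-)$ commutes with direct sums, and $\mu$ is a weight of some $H^1(\hn_+,L(\lambda))$. For the same reason this space is the sum of its homogeneous components. The contravariant form identifies it with the graded dual of $H_1(\hn_-,L(\lambda))$, preserving weights. Finally $H_1(\hn_-,L(\lambda))\cong H(\lambda)$, because $M(\lambda)$ is free over $U(\hn_-)$ and $J(\lambda)\subset\hn_-M(\lambda)$.

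Thus $\mu$ is a weight of $H(\lambda)$. By Lemma \ref{generators}(1) and Theorem \ref{KK}(1), it is not regular dominant. This contradicts Theorem \ref{dominant}.
\end{proof}

\begin{theorem}\label{rational}
Let $k$ be an admissible level, and let $h$ and $\sigma$ satisfy \eqref{shift}. Then $V_k(\g)$ is $\omega_\sigma$-rational. Its Zhu's algebra $Zhu_{\omega_\sigma}(V_k(\g))$ is a finite product of copies of $\C$, and in particular is semisimple.
\end{theorem}

\begin{proof}
Let $M$ be an $\omega_\sigma$-admissible module. By \eqref{shift} and \eqref{degree}, there is $\varepsilon>0$ such that every root vector in $\hn_+$ lowers degrees by at least $\varepsilon$. Hence $M$ belongs to $\mathcal C_{\g,k}$. The space $M^{\hn_+}$ is graded and $\h$ preserves degrees, so it has a basis of homogeneous weight vectors. By Theorem \ref{semisimple}, these generate a decomposition of $M$ into irreducible graded submodules. This proves rationality.

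The root vectors in $\hn_-$ raise degrees, so each summand meets $M(0)$ in a space of dimension at most one. Every $Zhu_{\omega_\sigma}(V)$-module has the form $M(0)$ for some $\omega_\sigma$-admissible $M$, with the algebra acting through the modes of degree zero \cite[\S2]{DK}. So the regular module is a direct sum of one-dimensional modules, and the sum is finite because this module is cyclic.
\end{proof}

\begin{remark}
Section 4 depends on Subsection \ref{zhu} and Section 3 only through Theorem \ref{dominant}, which is also a consequence of Arakawa's classification \cite{A2}. A reader who grants that classification may therefore skip those parts. Even then, the ideal $\mathfrak a$ of Proposition \ref{cartan} replaces the semi-infinite cohomology and the $sl_2$ theory used in \cite{Lin}.
\end{remark}

\begin{thebibliography}{MFF}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$, Math. Res. Lett. 2 (1995), 563--575.

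\bibitem[A1]{A1} T. Arakawa, Two-sided BGG resolutions of admissible representations, Represent. Theory 18 (2014), 183--222.

\bibitem[A2]{A2} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, Duke Math. J. 165 (2016), 67--93.

\bibitem[AE]{AE} T. Arakawa and J. van Ekeren, Modularity of relatively rational vertex algebras and fusion rules of principal affine $W$-algebras, Comm. Math. Phys. 370 (2019), 205--247.

\bibitem[AFR]{AFR} T. Arakawa, V. Futorny and L. E. Ramirez, Weight representations of admissible affine vertex algebras, Comm. Math. Phys. 353 (2017), 1151--1178.

\bibitem[De]{De} V. Deodhar, On a construction of representations and a problem of Enright, Invent. Math. 57 (1980), 101--118.

\bibitem[DK]{DK} A. De Sole and V. Kac, Finite vs affine $W$-algebras, Jpn. J. Math. 1 (2006), 137--261.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex operator algebras associated to admissible representations of $\widehat{sl}_2$, Comm. Math. Phys. 184 (1997), 65--93.

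\bibitem[EV]{EV} P. Etingof and A. Varchenko, Dynamical Weyl groups and applications, Adv. Math. 167 (2002), 74--127.

\bibitem[FM]{FM} I. Frenkel and F. Malikov, Kazhdan--Lusztig tensoring and Harish-Chandra categories, arXiv:q-alg/9703010.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992), 123--168.

\bibitem[GK]{GK} M. Gorelik and V. Kac, On complete reducibility for infinite-dimensional Lie algebras, Adv. Math. 226 (2011), 1911--1972.

\bibitem[GS]{GS} M. Gorelik and V. Serganova, Snowflake modules and Enright functor for Kac--Moody superalgebras, arXiv:1906.07074.

\bibitem[Ja]{Ja} J. C. Jantzen, Moduln mit einem h\"ochsten Gewicht, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979), 97--108.

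\bibitem[KW]{KW} V. Kac and M. Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, Proc. Natl. Acad. Sci. USA 85 (1988), 4956--4960.

\bibitem[Li]{Li} H. Li, Determining fusion rules by $A(V)$-modules and bimodules, J. Algebra 212 (1999), 515--556.

\bibitem[Lin]{Lin} X. Lin, Rationality of vertex operator superalgebras with rational conformal weights, arXiv:2212.09934.

\bibitem[MFF]{MFF} F. Malikov, B. Feigin and D. Fuchs, Singular vectors in Verma modules over Kac--Moody algebras, Funct. Anal. Appl. 20 (1986), 103--113.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
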